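\documentclass[leqno]{amsart}
\usepackage{amssymb}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{para}[thm]{}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\parref}[1]{(\ref{#1})}
\newcommand{\bP}{\mathbf P}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\tG}{\widetilde\Gamma}
\newcommand{\bs}{\backslash}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\trdeg}{trdeg}

\title[Existential closedness for $p$-adic uniformizations]{Limit sets, Hecke curves, and existential closedness for $p$-adic uniformizations}
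\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the existential closedness problem for the $p$-adic uniformization $\pi:\Omega\to Y$ of a Shimura curve: for every $n$, every broad and free subvariety of $(\bP^1)^n\times Y^n$ meets the graph of $\pi$ in a Zariski dense set. No dominance or product hypothesis is imposed on the subvariety. We prove the same theorem for every Schottky group that has finite index in the stabilizer of its limit set. The solutions are found near the limit set, where a suitable rescaling turns some of the transcendental equations into algebraic Hecke correspondences.
\end{abstract}

\maketitle

\section{Introduction}

\begin{para}
Given a transcendental uniformizing map, one expects a system of polynomial equations in its arguments and values to be solvable, unless the system is overdetermined or conflicts with a functional equation. This is the \emph{existential closedness problem}. It was posed by Zilber~\cite{Zil} for the complex exponential, by Aslanyan and Kirby~\cite{AK} for the modular $j$-function, and by Eterovi\'c and Zhao~\cite{EZ} for complex Shimura varieties. We solve its $p$-adic counterpart for two classes of curves:
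\begin{enumerate}
\item[(i)] \textbf{Shimura curves}, with their \v Cerednik--Drinfeld uniformization, and more generally all quotients of the $p$-adic upper half plane by torsion-free arithmetic lattices.
\item[(ii)] \textbf{Mumford curves with rigid limit set}, that is, those whose Schottky group has finite index in the stabilizer of its limit set. This includes every Schottky group of rank at least two in $\PGL_2(\Q_p)$ that is not a lattice.
\end{enumerate}
\end{para}

\begin{para}\label{par:setup}
Here is the precise statement. Let $K=\C_p$, let $F\subset K$ be a finite extension of $\Q_p$, and let $G=\PGL_2(F)$. Let $\Gamma\subset G$ be a Schottky group of rank at least two, with limit set $\Lambda\subset\bP^1(F)$ and commensurator $\tG\subset G$. Put $\Omega=\bP^1(K)\setminus\Lambda$, and let $\pi:\Omega\to Y=\Gamma\bs\Omega$ be the uniformization of the associated Mumford curve. We consider two hypotheses:
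\begin{enumerate}
\item[(A)] $\Gamma$ is cocompact in $G$, and $\tG$ is dense in $G$.
\item[(B)] $\Gamma$ has finite index in the stabilizer of $\Lambda$.
\end{enumerate}
Let $V\subset(\bP^1)^n\times Y^n$ be an irreducible $K$-subvariety, with coordinates $z_i\in\bP^1$ and $y_i\in Y$. It is \emph{broad} if for each $I\subset\{1,\dots,n\}$ its projection to the coordinates $(z_i,y_i)_{i\in I}$ has dimension at least $|I|$. It is \emph{free} if no $z_i$ is constant on $V$ and no identity $z_j=gz_i$, with $i\ne j$ and $g\in\tG$, holds on $V$.
\end{para}

\begin{thm}\label{thm:main}
Assume \textup{(A)} or \textup{(B)}. If $V$ is broad and free, then
\[
\{(z,y)\in V(K)~:~z_i\in\Omega\text{ and }y_i=\pi(z_i)\text{ for all }i\}
\]
is Zariski dense in $V$. If $\dim V=n$, then the points at which $V$ meets the graph of $\pi$ transversally are already Zariski dense.
\end{thm}

The method does not reach non-arithmetic lattices, and we leave that case open. For $F=\Q_p$ it is the only case left; see~\parref{eg:Qp}. In positive characteristic the analogous statement is false; see~\parref{rem:charp}.

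\begin{para}
To see how the proof works, assume (A), fix a curve $E\subset Y^2$, and try to solve $(\pi(z),\pi(z^2))\in E$. We look for $z$ of the form $\gamma\tau$, where $\gamma\in\Gamma$ contracts a fixed disc toward a point $x\in F$. The point $x^2$ also lies in $\Lambda$, so both coordinates oscillate as $\gamma$ varies. Along a subsequence, the pair converges to $(\pi(\tau),\pi(g\tau))$ for some $g\in G$.

Over $\C$ the group $\PSL_2(\R)$ acts transitively on the upper half plane, so one of the analogous limit curves passes through any prescribed point of $Y^2$. Here the orbits of $G$ on $\Omega$ are nowhere dense, and it is not clear that any limit curve meets $E$. We show that $g$ can be prescribed within a coset of an open subgroup of finite index, and we take $g\in\tG$. The limit curve is then an \emph{algebraic} curve, and algebraic geometry produces a transversal intersection with $E$. Continuity of roots moves this intersection back to the original problem.

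In general this step replaces some of the transcendental equations by algebraic ones, which allows an induction on $n$. The remaining difficulty is that other coordinates $z_i$ may become constant along the way. Their values must then be kept outside $\Lambda$ and in general position.
\end{para}

\begin{para}
The paper is organized as follows. In \S\ref{sec:review} we recall Schottky groups and intersect curves with Hecke correspondences. In \S\ref{sec:AS} we derive the transcendence statement that we need from a known Ax--Schanuel theorem. In \S\ref{sec:systems} we set up the induction and explain how to specialize one coordinate. The rescaling near $\Lambda$ is carried out in \S\ref{sec:renormI} under (B) and in \S\ref{sec:renormII} under (A). In \S\ref{sec:cut} we impose the limit equations, and in \S\ref{sec:proof} we prove~\parref{thm:main}.
\end{para}

\begin{para}[Existential closedness in the literature]
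Several of our ideas have complex antecedents. Eterovi\'c and Herrero~\cite{EH} solved equations in $j$ near the real axis when the projection to the $z$-coordinates is dominant. Aslanyan and Kirby~\cite{AK} treated a version of $j$ blurred by a dense group. Gallinaro~\cite{Gal} and Eterovi\'c--Zhao~\cite{EZ} used Ratner's theorem for products whose first factor is a M\"obius or totally geodesic subvariety. Lemma~\parref{lem:hecke} is an elementary case of the likely intersections studied by Eterovi\'c and Scanlon~\cite{ES}. The argument of \S\ref{sec:renormII} uses the linearization method of Dani and Margulis~\cite{DM}, as in Shah's work~\cite{Sha} on expanding curves.

On the $p$-adic side, Chambert-Loir and Loeser~\cite{CL} proved an Ax--Lindemann theorem for products of Mumford curves, and Eterovi\'c and Vermeulen~\cite{EV} studied $p$-adic exponentiation and the Tate uniformization. We know of no earlier existential closedness theorem for a $p$-adic uniformization in genus at least two.
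\end{para}

\begin{para}[Notation]
We keep the notation of~\parref{par:setup}. After conjugating $\Gamma$ we assume $\infty\in\Lambda$, so that $\Omega\subset K$.
\begin{itemize}
\item A \emph{disc} is a closed disc over $K$ with radius in $|K^\times|$. A \emph{ball} is a closed ball in $F$ of positive radius.
\item $\varpi$ is a uniformizer of $F$, and $q$ is the size of the residue field.
\item $A_{x,\epsilon}\in G$ is the map $\tau\mapsto x+\epsilon\tau$, for $x\in F$ and $\epsilon\in F^\times$.
\item $G^+=\PSL_2(F)$ and $H=\Gamma G^+$. Both are open normal subgroups of finite index in $G$, since $G/G^+\cong F^\times/F^{\times2}$.
\item Maps $f_i$ to $\bP^1$ are \emph{unrelated} if they are nonconstant and satisfy no identity $f_j=gf_i$ with $i\ne j$ and $g\in\tG$.
\end{itemize}
\end{para}

\section{A review of Schottky groups and Hecke curves}\label{sec:review}

\begin{para}\label{par:schottky}
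This section collects the facts about $\Gamma$ and $Y$ that we use; a general reference is~\cite{GvdP}. The set $\Lambda$ is compact and perfect, and it is the set of accumulation points of every $\Gamma$-orbit in $\Omega$. The curve $Y$ is smooth and projective, of genus at least two. The map $\pi$ is a local isomorphism whose fibres are the $\Gamma$-orbits. Under (A) we have $\Lambda=\bP^1(F)$.

The stabilizer $S$ of $\Lambda$ in $\PGL_2(K)$ satisfies $\tG\subset S\subset G$, and under (B) we have $\tG=S$. The group $\tG$ is countable, because each of its elements is determined by the isomorphism that it induces between two finite-index subgroups of $\Gamma$. For $h\in\tG$ the set $\Gamma h\Gamma$ is a finite union of cosets of $\Gamma$, so it is closed and discrete. Finally, $\Gamma$ acts cocompactly on the convex hull of $\Lambda$ in the Bruhat--Tits tree. Hence $\Gamma\bs\cE$ is compact, where
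\[
\cE=\{g\in G~:~g(0),\,g(\infty)\in\Lambda\}.
\]
\end{para}

\begin{eg}
Let $B$ be a totally definite quaternion algebra over a totally real field, split at a prime $\mathfrak p$ with completion $F$. A torsion-free $\mathfrak p$-arithmetic subgroup of $B^\times$ modulo its centre is a cocompact Schottky group. Its commensurator contains the image of $B^\times$, which is dense in $G$, so (A) holds. By the theorem of \v Cerednik and Drinfeld (see~\cite{BC}), these groups uniformize Shimura curves of sufficiently small level at ramified primes.
\end{eg}

\begin{eg}\label{eg:Qp}
Let $F=\Q_p$. Since $\Gamma$ is Zariski dense, the Lie algebra of $S$ is $0$ or $\mathfrak{sl}_2(\Q_p)$. In the first case $S$ is discrete, and the compactness of $\Gamma\bs\cE$ gives (B). In the second case $\Lambda$ is open in $\bP^1(\Q_p)$. Its complement there is a compact $\Gamma$-invariant subset of $\Omega$, hence empty, so $\Gamma$ is a cocompact lattice.
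\end{eg}

\begin{para}\label{par:hecke}
For $g\in\tG$ let $Y'_g=(\Gamma\cap g^{-1}\Gamma g)\bs\Omega$. The formula $\tau\mapsto(\pi(\tau),\pi(g\tau))$ defines a morphism $Y'_g\to Y^2$, both of whose components are finite \'etale. Its image $Y_g$ is an irreducible algebraic curve with normalization $Y'_g$, called a \emph{Hecke curve}. The transpose of $Y_g$ is $Y_{g^{-1}}$. The composite correspondence $Y_g\circ Y_h$ is the finite union of the curves $Y_{g\gamma h}$, $\gamma\in\Gamma$.

There are only finitely many Hecke curves of bounded degree. Indeed, $\Gamma$ has finitely many subgroups of bounded index, and a curve has finitely many nonconstant maps to $Y$.
\end{para}

\begin{lem}\label{lem:hecke}
Assume \textup{(A)}. Let $\cC$ be a coset of $H$, and let $X\to Y^2$ be a nonconstant morphism from a smooth irreducible curve, not necessarily complete. Then infinitely many of the curves $Y_g$, $g\in\tG\cap\cC$, have a branch that crosses $X$ transversally.
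\end{lem}

\begin{proof}
The conclusion is algebraic, so we choose a field isomorphism $K\cong\C$ and write $Y(\C)=\Delta\bs\mathbf H$, with $\Delta\subset\PSL_2(\R)$ a cocompact lattice. Being an \'etale correspondence, each Hecke curve is the image of the graph of some $\theta\in\PSL_2(\R)$ commensurating $\Delta$. Let $\Theta$ be the set of all $\theta$ whose graph maps onto $Y_g$ for some $g\in\tG\cap H$. By~\parref{par:hecke}, $\Theta$ is a group containing $\Delta$.

As $\tG\cap H$ is dense in $H$, the set of points $\pi(g\tau)$, $g\in\tG\cap H$, is infinite for fixed $\tau$. So infinitely many Hecke curves occur, and $[\Theta:\Delta]=\infty$. Thus $\Theta$ is not discrete. The Lie algebra of its closure is nonzero and is normalized by the Zariski dense group $\Delta$, so $\Theta$ is dense in $\PSL_2(\R)$.

Since $\tG\cap\cC\neq\emptyset$, the elements $\theta$ belonging to Hecke curves $Y_g$ with $g\in\cC$ include a coset of $\Theta$. Hence they are also dense. The $\theta$ whose graph crosses a fixed local lift of $X$ transversally form a nonempty open set. Each Hecke curve accounts for only one closed discrete set $\Delta\theta\Delta$, so infinitely many of them occur in this open set.
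\end{proof}

\section{Functional transcendence}\label{sec:AS}

\begin{para}
The purpose of this section is the following inequality of Ax--Schanuel type. We deduce it from a theorem of Bl\'azquez-Sanz, Casale, Freitag and Nagloo.
\end{para}

\begin{prop}\label{prop:AS}
Let $D$ be a disc, and let $f_1,\dots,f_m:D\to\Omega$ be unrelated analytic maps, $m\ge1$. Then
\[
\trdeg_K K(f_1,\dots,f_m,\pi\circ f_1,\dots,\pi\circ f_m)\ge m+1.
\]
\end{prop}

\begin{thm}[{\cite[Theorem~A]{BCFN}}]\label{thm:BCFN}
Let $\mathbf G$ be a connected semisimple complex group. Let $P\to B$ be a principal $\mathbf G$-bundle over a smooth irreducible variety, with a flat algebraic connection whose differential Galois group is $\mathbf G$. Let $W\subset P$ be an irreducible subvariety, and let $\mathcal W$ be an irreducible component of its intersection with a horizontal leaf. If the image of $\mathcal W$ is Zariski dense in $B$, then $\dim W\ge\dim\mathcal W+\dim\mathbf G$.
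\end{thm}

\begin{proof}[Proof of~\parref{prop:AS}]
The bundle $P=\Gamma\bs(\Omega\times\PGL_2)$ over $Y$ has a flat connection. The associated $\bP^1$-bundle $Q=\Gamma\bs(\Omega\times\bP^1)$ has a diagonal section $s$, which is transverse to the connection. These objects are algebraic by rigid GAGA. The normal bundle of $s$ is the tangent bundle of $Y$, so $s^2<0$. We will twice use the fact that distinct sections of a ruled surface satisfy
\[
s_1^2+s_2^2=2\,s_1\cdot s_2\ge0. \tag{$*$}
\]
Identify $K$ with $\C$ as a field. The monodromy of $P$ over $Y(\C)$ is Zariski dense in $\PGL_2$. Otherwise $Q$ would have a horizontal section over a finite \'etale cover of $Y$. Such a section has self-intersection zero, contrary to~$(*)$.

Let $B$ be a smooth projective model of the Zariski closure of $(\pi\circ f_i)_i$ in $Y^m$, with projections $y_i:B\to Y$. After shrinking $D$, our map lifts to $B$. The Galois group $\mathbf G'\subset\PGL_2^m$ of $\prod y_i^*P$ is the Zariski closure of its monodromy. It surjects onto each factor, since each $y_i$ is nonconstant.

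Suppose that $\mathbf G'=\PGL_2^m$. The map $t\mapsto([f_i(t),1])_i$ defines a nonconstant horizontal formal germ with Zariski dense image in $B$. Let $W$ be its Zariski closure. The germ lies in a positive-dimensional component of the intersection of $W$ with a leaf, so $\dim W\ge3m+1$ by~\parref{thm:BCFN}. The morphism $P\to\bP^1\times Y$ given by $[\tau,g]\mapsto(g^{-1}\tau,\pi(\tau))$ has two-dimensional fibres, and the proposition follows.

Suppose instead that $\mathbf G'\neq\PGL_2^m$. By Goursat's lemma there are $i\neq j$ such that the flat bundles $y_i^*Q$ and $y_j^*Q$ are isomorphic. Applying~$(*)$ over general curves in $B$, we see that the isomorphism identifies $y_i^*s$ with $y_j^*s$. This has two consequences. Comparing horizontal trivializations along our germ gives $f_j=gf_i$ for some $g\in\PGL_2(K)$. Comparing covariant derivatives of the sections gives $\ker dy_i=\ker dy_j$, so $(y_i,y_j)$ maps $B$ onto an irreducible curve $Z\subset Y^2$, which is finite over both factors.

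The complement of a compact subset of $\bP^1(K)$ is a connected rigid curve. Therefore $(\pi(\tau),\pi(g\tau))\in Z$ for all $\tau\in\Omega\cap g^{-1}\Omega$. If $\tau_0\in\Omega$ and $g\tau_0\in\Lambda$, then $\pi\circ g$ takes every value arbitrarily near $\tau_0$. This would give $\{\pi(\tau_0)\}\times Y\subset Z$, which is false. By symmetry $g\Omega=\Omega$, so $g\in S$.

For each $\tau$ the set $\{\pi(g\gamma\tau):\gamma\in\Gamma\}$ is finite. Choose $\tau$ at which distinct elements of the countable set $\Gamma g\Gamma$ take distinct values. We find that $\Gamma\bs\Gamma g\Gamma$ is finite, and the same holds for $g^{-1}$. Hence $g\in\tG$, contrary to the hypothesis.
\end{proof}

\section{Systems and their specializations}\label{sec:systems}

\begin{para}
In this section we introduce the objects on which the induction runs. We then describe what happens when one coordinate is given a fixed value.
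\end{para}

\begin{defn}\label{defn:system}
A \emph{system} $(U,N)$ is a smooth irreducible $K$-variety $U$, together with a finite set $N$ and morphisms $z_i:U\to\bP^1$ and $y_i:U\to Y$ for $i\in N$.
\begin{enumerate}
\item[(i)] The system is \emph{free} if the $z_i$ are unrelated.
\item[(ii)] A \emph{basis} is a list $(b_1,\dots,b_s;(w_i)_{i\in N})$ of morphisms from $U$ to smooth curves whose product is \'etale, where $w_i\in\{z_i,y_i\}$ for each $i$. The $b_k$ are the \emph{spare coordinates}.
\item[(iii)] An \emph{equation} at $v\in U(K)$ has the form $\alpha=\beta$, where $\alpha$ and $\beta$ are analytic maps to a smooth curve, defined near $v$ and equal at $v$. Its \emph{differential} is $d\alpha-d\beta$. We say that $e$ equations \emph{cut out} a smooth subvariety $U'\ni v$ of codimension $e$ at $v$ if they hold on $U'$ near $v$ and have independent differentials at $v$.
\item[(iv)] A \emph{simple solution} is a point $v$ such that $z_i(v)\in\Omega$ for all $i\in N$ and the equations $y_i=\pi(z_i)$, $i\in N$, cut out $\{v\}$.
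\end{enumerate}
\end{defn}

Subvarieties are locally closed, and we freely replace $U$ by a dense open subset.

\begin{rem}\label{rem:bounded}
Let $(U,N)$ be free, and fix a projective closure of $U$. Suppose that the restriction of the system to a prime divisor is not free. Then that divisor is a pole of some $z_i$, or a zero of a nonzero function in the span of $1,z_i,z_j,z_iz_j$ for some $i,j$. Such divisors have bounded degree.
\end{rem}

\begin{lem}\label{lem:basis}
\begin{enumerate}
\item[(i)] Let $V$ be broad and free, with $n\ge1$. Every dense open subset of $V$ contains a subvariety $U$ such that $(U,\{1,\dots,n\})$ is free and has a basis without spare coordinates.
\item[(ii)] Let $(U,N)$ be free, with $N\ne\emptyset$, and suppose that it has a basis without spare coordinates. After shrinking $U$, it has such a basis with $w_i=z_i$ for at least one $i$.
\end{enumerate}
\end{lem}

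\begin{proof}
(i) Rado's theorem on independent transversals~\cite{Rad} applies by broadness. It gives algebraically independent $w_i\in\{z_i,y_i\}$. If $\dim V>n$, take a general hypersurface section of large degree. It is irreducible, the $w_i$ remain independent on it, and it is free by~\parref{rem:bounded}. Repeat until the dimension is $n$, and then shrink.

(ii) Suppose that $w_i=y_i$ for all $i$. Choose a nonconstant rational function $t$ on $Y$, and write $dz_i=\sum_jm_{ij}\,d(t\circ y_j)$. No row of $(m_{ij})$ vanishes. So the directed graph with edges $i\to j$ for $m_{ij}\ne0$ contains a cycle, possibly a loop. A shortest cycle has no chords, so the principal minor on its vertex set $I$ is nonzero. Replace $y_i$ by $z_i$ for $i\in I$.
\end{proof}

When a spare coordinate is fixed, some of the $z_i$ become constant. If such a constant lies in $\Omega$, then it determines $y_i$, and this may make further $z_j$ constant. In the next proposition, $T$ indexes the equations solved in this way, and $R$ indexes the constants that are forced to lie in $\Lambda$.

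\begin{prop}\label{prop:special}
Let $(U,N)$ be free, with basis $(b_0,b_1,\dots,b_s;(w_i))$. Suppose that $b_0$ factors through a morphism $\beta:U\to C$ to a smooth irreducible curve. Let $\Sigma$ be a nonempty compact metric space, and let $u:\Sigma\to C(K)$ be a continuous map with nowhere dense fibres.

Then there exist disjoint sets $T,R\subset N$, a nonempty open set $\Sigma'\subset\Sigma$, a disc $D\subset C$ containing $u(\Sigma')$, and analytic maps $\varphi_k:D\to\bP^1$, $k\in R$, such that:
\begin{enumerate}
\item[(i)] $\varphi_k(u(\Sigma'))\subset\Lambda$ for $k\in R$, and the maps $(\mathrm{id},(\varphi_k)_{k\in R})$ on $D$ and $(\beta,(z_k)_{k\in R})$ on $U$ satisfy the same algebraic relations.
\end{enumerate}
Moreover, for all but countably many $a\in D$ there is a smooth irreducible subvariety $U_a\subset U$ such that:
\begin{enumerate}
\item[(ii)] the equations $\beta=a$ and $y_i=\pi(z_i)$, $i\in T$, cut out $U_a$ at each of its points;
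\item[(iii)] near each point of $U_a$, the equations $y_i=\pi(z_i)$, $i\in T$, imply that $z_k=\varphi_k(\beta)$ for $k\in R$;
\item[(iv)] the system $(U_a,N')$, where $N'=N\setminus(T\cup R)$, is free and has the basis $(b_1,\dots,b_s,(y_k)_{k\in R};(w_i)_{i\in N'})$.
\end{enumerate}
\end{prop}

\begin{proof}
For $T\subset N$ let $L_T$ be the algebraic closure of $K(\beta,(y_i)_{i\in T})$ in $K(U)$. We build an ordered set $T$, one element at a time, together with $\Sigma'$, $D$, and a $K(C)$-embedding $\iota$ of $L_T$ into the field of meromorphic functions on $D$. For each $i\in T$ we require
\[
z_i\in L_{\{j\in T\,:\,j<i\}},\qquad w_i=y_i,\qquad \iota(z_i)(D)\subset\Omega,\qquad \iota(y_i)=\pi\circ\iota(z_i).
\]

\textbf{Step 1.} An embedding into meromorphic functions on $D$ extends to any finite field extension, once $D$ is replaced by a small disc about any point outside a finite set. The set $u(\Sigma')$ is infinite, so we can take this point in $u(\Sigma')$ and shrink $\Sigma'$ accordingly. This starts the construction, with $T=\emptyset$.

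Suppose that $i\notin T$ and $z_i\in L_T$. The field $L_T$ is algebraic over the field generated by the basis elements $b_0$ and $(y_j)_{j\in T}$. So necessarily $w_i=y_i$, and $y_i$ is transcendental over $L_T$. If $\iota(z_i)$ sends some point of $u(\Sigma')$ into $\Omega$, we shrink $D$ about that point so that $\iota(z_i)(D)\subset\Omega$.

The maps $\iota(z_j)$, $j\in T\cup\{i\}$, are unrelated because $\iota$ is injective. Since $\trdeg_KL_T=|T|+1$, Proposition~\parref{prop:AS} shows that $\pi\circ\iota(z_i)$ is transcendental over $\iota(L_T)$. We may therefore extend $\iota$ by setting $\iota(y_i)=\pi\circ\iota(z_i)$, and then extend it to $L_{T\cup\{i\}}$. We add $i$ to $T$.

When no further index can be added, put $R=\{k\in N\setminus T:z_k\in L_T\}$ and $\varphi_k=\iota(z_k)$. Then (i) holds, and $w_k=y_k$ for $k\in R$.

\textbf{Step 2.} Choose a smooth variety $B$ with function field $L_T$. After shrinking $U$ and $B$, there is a smooth surjection $U\to B$ with irreducible fibres. We may also assume the following:
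\begin{itemize}
\item the maps $\beta$, $(y_i)_{i\in T}$ and $(z_i)_{i\in T\cup R}$ factor through $B$;
\item the maps $(\beta,(y_i)_{i\in T})$ and $(b_0,(y_i)_{i\in T})$ are \'etale on $B$;
\item no $z_i$ with $i\in N'$ is constant on a fibre.
\end{itemize}
The embedding $\iota$ gives an analytic map $\psi$ to $B$, defined outside a finite subset of $D$. The preimage under $\psi$ of each proper closed subvariety is finite. Let $U_a$ be the fibre over $\psi(a)$.

For $i\in T$, the form $dz_i$ is a combination of $d\beta$ and the $dy_j$ with $j<i$. Hence the differentials in (ii) are related to $d\beta,(dy_i)_{i\in T}$ by a unipotent triangular matrix, which proves (ii). It also follows that near $\psi(a)$ the equations indexed by $T$ define a smooth curve in $B$ with local coordinate $\beta$. This curve contains, and so locally equals, the image of $\psi$. This proves (iii).

The list in (iv) is \'etale on every fibre of $U\to B$. Given $i\neq j$ in $N'$ and $g\in\tG$, the points of $B$ on whose fibre $z_j=gz_i$ lie in a proper closed subvariety. Since $\tG$ is countable, freeness fails for only countably many $a$.
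\end{proof}

\section{Renormalization I: rigid limit sets}\label{sec:renormI}

\begin{para}
In this section and the next we study analytic maps that send a piece of $\Lambda$ into $\Lambda$. Under (B) only the obvious ones exist. The proof is a zooming argument of a kind familiar from rigidity theory.
\end{para}

\begin{prop}\label{prop:rigid}
Assume \textup{(B)}. Let $D\subset K$ be a disc meeting $\Lambda$, and let $\varphi:D\to\bP^1$ be a nonconstant analytic map with $\varphi(D\cap\Lambda)\subset\Lambda$. Then $\varphi$ is the restriction of an element of $\tG$.
\end{prop}

\begin{proof}
Shrink $D$ about a point of $\Lambda$, so that $\varphi$ has no pole and multiplies all distances by a fixed positive constant. As $\Lambda\subset\bP^1(F)$ is perfect, $\varphi'(x)\in F^\times$ for $x\in D\cap\Lambda$. By~\cite{Coo}, $\Lambda$ has positive Hausdorff dimension $\delta$, and the $\delta$-dimensional Hausdorff measure of the part of $\Lambda$ in a small ball of radius $r$ centred on $\Lambda$ is comparable to $r^\delta$. So $\varphi(D\cap\Lambda)$ has positive measure. For uncountably many $x\in D\cap\Lambda$, the point $\varphi(x)$ is then a density point of $\varphi(D\cap\Lambda)$ in $\Lambda$. Fix such an $x$.

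Put $A_\nu=A_{x,\varpi^\nu}$ and $A'_\nu=A_{\varphi(x),\varpi^\nu\varphi'(x)}$. These lie in $\cE$, and $(A'_\nu)^{-1}\varphi A_\nu$ tends to the identity uniformly on bounded sets. Let $(\Gamma g,\Gamma g')$ be the limit of a subsequence of $(\Gamma A_\nu,\Gamma A'_\nu)$. Along this subsequence $A_\nu^{-1}\Lambda\to g^{-1}\Lambda$ and $(A'_\nu)^{-1}\Lambda\to g'^{-1}\Lambda$. Hence $g^{-1}\Lambda\subset g'^{-1}\Lambda$.

If this inclusion were strict, there would be balls centred on $\Lambda$ and disjoint from $\varphi(D\cap\Lambda)$, with radius comparable to $|\varpi|^\nu$ and distance $O(|\varpi|^\nu)$ from $\varphi(x)$. That is impossible at a density point. So $g'g^{-1}\in S$. Since $\Gamma\bs\cE$ is compact, we conclude that
\[
A'_\nu=h_\nu A_\nu c_\nu\qquad\text{with }h_\nu\in S\text{ and }c_\nu\to1.
\]
With $a=A_{0,\varpi}$ we have $A_{\nu+1}=A_\nu a$ and $A'_{\nu+1}=A'_\nu a$. Therefore
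\[
A_\nu^{-1}h_\nu^{-1}h_{\nu+1}A_\nu=c_\nu\,a\,c_{\nu+1}^{-1}a^{-1}\longrightarrow1.
\]
The group $S$ is discrete and $\Gamma\bs\cE$ is compact, so $h_\nu$ is eventually equal to some $h$. Evaluating at $0$ gives $\varphi(x)=h(x+\varpi^\nu c_\nu(0))$, and hence $\varphi(x)=h(x)$. One element $h$ of the countable group $S=\tG$ serves for infinitely many $x$, so $\varphi=h$.
\end{proof}

\begin{rem}\label{rem:contract}
Let $\Gamma$ be arbitrary, let $x\in\Lambda\cap F$, and let $\cD\subset\Omega$ be a disc. Then there are $\gamma_\nu\in\Gamma$ with $\gamma_\nu\to x$ uniformly on $\cD$. Indeed, along a subsequence $A_{x,\varpi^\nu}=\gamma_\nu g_\nu$ with $g_\nu\to g\in\cE$. The sets $g_\nu^{-1}\cD$ stay bounded, because $g(\infty)\notin\cD$.
\end{rem}

\section{Renormalization II: lattices}\label{sec:renormII}

\begin{para}
Throughout this section we assume (A). Every power series over $F$ now preserves $\Lambda$ where it converges, so there is no rigidity. Instead we show that the rescaled limits of unrelated maps can be prescribed independently.
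\end{para}

\begin{prop}\label{prop:dense}
Let $D\subset K$ be a disc meeting $F$. Let $\varphi_0=\mathrm{id},\varphi_1,\dots,\varphi_m:D\to\bP^1$ be unrelated analytic maps that send $D\cap F$ into $\bP^1(F)$. Then there are cosets $\cC_1,\dots,\cC_m$ of $H$ and uncountably many $x\in D\cap F$ with the following property. For all $g_k\in\cC_k$, every disc $\cD\subset\Omega$, and every sufficiently small $\delta>0$, there are $\gamma,\gamma_1,\dots,\gamma_m\in\Gamma$ with
\[
|\gamma\tau-x|<\delta\quad\text{and}\quad|\gamma_k\varphi_k(\gamma\tau)-g_k\tau|<\delta\qquad(\tau\in\cD,\ 1\le k\le m).
\]
\end{prop}

\begin{para}\label{par:xi}
We shrink $D$ to a disc with centre $x_0\in F$ and radius in $|F^\times|$ on which each $\varphi_k$ is a power series over $F$. We may also assume that $\lambda_k=\varphi_k'(x_0)$ is nonzero, and that $\varphi_k'(x)/\lambda_k$ is the square of a unit for all $x\in D\cap F$. Let $\cC_k=A_{0,\lambda_k}H$. For $x\in D\cap F$ and $\epsilon=\varpi^{2\nu}$ we set
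\[
A_k=A_{\varphi_k(x),\,\epsilon\varphi_k'(x)},\qquad
\xi(x,\epsilon)=(\Gamma A_0,\dots,\Gamma A_m)\in X=(\Gamma\bs G)^{m+1}.
\]
Then $A_k\in\cC_k$, where $\cC_0=H$. As $\epsilon\to0$, the map $A_k^{-1}\varphi_kA_0$ tends to the identity, uniformly in $x$ and on bounded subsets of $K$.

We call a point $(\Gamma g_k)_k\in X$ \emph{special} if $g_jg_i^{-1}\in\tG$ for some $i\ne j$.
\end{para}

\begin{lem}\label{lem:ratner}
If $\xi\in X$ is not special, then its orbit under the diagonal action of $G^+$ is dense in $\xi\cdot(G^+)^{m+1}$.
\end{lem}

\begin{proof}
We use Ratner's orbit closure theorem~\cite{Rat}: in the quotient of a $p$-adic linear algebraic group by a lattice, the closure of an orbit of a subgroup generated by unipotent one-parameter subgroups is an orbit of a closed subgroup containing it. So the closure in question is $\xi L$, where $L\subset G^{m+1}$ is closed and contains the diagonal $G^+$.

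Let $\mathfrak g=\mathfrak{sl}_2(F)$. The operators $\operatorname{ad}\mathfrak g$ generate $\operatorname{End}_F(\mathfrak g)$ as a $\Q_p$-algebra. Hence the Lie algebra of $L$ is $\mathfrak g\otimes_FE$ for an $F$-subspace $E\subset F^{m+1}$. Closure under brackets makes $E$ a unital subalgebra.

If $E=F^{m+1}$, then $L$ meets each factor in an open subgroup normalized by the simple group $G^+$. So $L\supset(G^+)^{m+1}$, as required.

Otherwise two coordinates $i\ne j$ agree on $E$. The projection of $L$ to these two factors normalizes the diagonal $\mathfrak g$, so it lies in the diagonal $G$. As $G^+$ has finite index in $G$, the diagonal $G$-orbit of $(\Gamma g_i,\Gamma g_j)$ is compact. Its stabilizer $g_i^{-1}\Gamma g_i\cap g_j^{-1}\Gamma g_j$ is therefore cocompact in $G$, and has finite index in both groups. This says that $\xi$ is special.
\end{proof}

\begin{lem}\label{lem:nonspecial}
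Let $\Sigma\subset D\cap F$ be a ball. There are $x_\nu\in\Sigma$ and $\epsilon_\nu\to0$ such that $\xi(x_\nu,\epsilon_\nu)$ converges to a point that is not special.
\end{lem}

\begin{proof}
Let $\vol$ be Haar measure on $\Sigma$, of total mass one. Let $\mu$ be a weak limit of its images under $\xi(\cdot,\epsilon)$ as $\epsilon\to0$. This is a probability measure, since $X$ is compact. Every point of its support is a limit of points $\xi(x_\nu,\epsilon_\nu)$. As $\tG$ is countable, it suffices to fix $i\ne j$ and $h_0\in\tG$ and to show that $\mu\{g_j\in\Gamma h_0\Gamma g_i\}=0$.

\textbf{Step 1.} For $w\in G$ put
\[
\rho(w)=\max\{|w_{12}|,|w_{21}|,|w_{11}-w_{22}|\}\big/|\det w|^{1/2}.
\]
For $0<\eta<1$ the sets $G(\eta)=\{\rho\le\eta\}$ are the principal congruence subgroups. The set $\Gamma h_0^{-1}\Gamma h_0\Gamma$ is closed, discrete and stable under conjugation by $\Gamma$, and $\Gamma\bs G$ is compact. So there is $\eta_0<1$ such that, for every $g\in G$, the sets $hgG(\eta_0)$ with $h\in\Gamma h_0\Gamma$ are pairwise disjoint. For fixed $\epsilon$, define
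\[
E(h,\eta)=\{x\in\Sigma~:~\rho(A_i^{-1}h^{-1}A_j)\le\eta\}.
\]
The sets $E(h,\eta_0)$, $h\in\Gamma h_0\Gamma$, are then pairwise disjoint.

\textbf{Step 2.} If $h^{-1}=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$, then $A_i^{-1}h^{-1}A_j$ is represented by
\[
w(x)=\begin{pmatrix}
\epsilon\varphi_j'(a-c\varphi_i)& a\varphi_j+b-\varphi_i(c\varphi_j+d)\\
\epsilon^2c\,\varphi_i'\varphi_j'&\epsilon\varphi_i'(c\varphi_j+d)
\end{pmatrix}.
\]
The absolute value of $\det w(x)$ does not depend on $x$. The entries lie in a finite-dimensional $F$-space of analytic functions on $D$, which does not depend on $h$ or $\epsilon$. The Weierstrass degree is locally constant on the compact unit sphere of this space, so it is bounded. Hence each function in the space has the same absolute value on $D$ as a polynomial of bounded degree.

By the sublevel estimate for polynomials~\cite[\S2]{KT}, there are $C,\alpha>0$, independent of $h$ and $\epsilon$, such that
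\[
\vol\{x\in B:\rho(w(x))\le\eta\}\le C\Big(\frac{\eta}{\sup_B\rho\circ w}\Big)^{\alpha}\vol(B) \tag{$**$}
\]
for every $\eta>0$ and every ball $B\subset\Sigma$ on which the supremum is nonzero.

\textbf{Step 3.} For small $\epsilon$, no $E(h,\eta_0)$ is all of $\Sigma$. To see this, note that
\[
w_{12}/w_{22}=(h^{-1}\varphi_j-\varphi_i)/(\epsilon\varphi_i').
\]
If the claim failed, there would be $h_\nu\in\Gamma h_0\Gamma$ with $h_\nu^{-1}\varphi_j\to\varphi_i$ on $\Sigma$. Evaluating at three points shows that $h_\nu$ converges in $G$. Its limit $h$ lies in the closed set $\Gamma h_0\Gamma$ and satisfies $\varphi_j=h\varphi_i$, contrary to the hypothesis.

So for small $\epsilon$ and $\eta<\eta_0$, the set $E(h,\eta)$ is covered by maximal balls $B\subset E(h,\eta_0)$, and these are disjoint and different from $\Sigma$. The next larger ball containing $B$ has volume $q\vol(B)$, and on it $\sup\rho\circ w>\eta_0$. Applying $(**)$ to these larger balls gives
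\[
\vol E(h,\eta)\le Cq\,(\eta/\eta_0)^\alpha\vol E(h,\eta_0).
\]
Now sum over $h$ and use Step~1. The open set $\{g_j\in\Gamma h_0\Gamma g_iG(\eta)\}$ has $\mu$-measure at most $Cq(\eta/\eta_0)^\alpha$. Letting $\eta\to0$ finishes the proof.
\end{proof}

\begin{proof}[Proof of~\parref{prop:dense}]
It is enough to consider countably many triples $((g_k),\cD,\delta)$, since $G$ and $K$ are separable. For a fixed triple, the set of $x\in D\cap F$ for which $\gamma,\gamma_1,\dots,\gamma_m$ exist is open. By Baire's theorem it remains to show that this set meets every ball $\Sigma\subset D\cap F$.

Take $\xi(x_\nu,\epsilon_\nu)\to\xi$ as in~\parref{lem:nonspecial}. The point $(\Gamma,\Gamma g_1,\dots,\Gamma g_m)$ lies in $\xi\cdot(G^+)^{m+1}$. Let $G'\subset G$ be a small compact open subgroup preserving $\cD$. By~\parref{lem:ratner} there is $g\in G^+$ such that, for all large $\nu$, the elements $A_k$ attached to $(x_\nu,\epsilon_\nu)$ satisfy
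\[
A_0g=\gamma c_0,\qquad A_kg=\gamma_k^{-1}g_kc_k\quad(1\le k\le m),
\]
with $\gamma,\gamma_k\in\Gamma$ and $c_0,c_k\in G'$ depending on $\nu$. Then $\gamma\cD=x_\nu+\epsilon_\nu\,g\cD$ and
\[
\gamma_k\varphi_k\gamma=g_kc_k\circ g^{-1}(A_k^{-1}\varphi_kA_0)g\circ c_0^{-1}.
\]
The disc $g\cD$ is bounded, so the middle factor tends to the identity on $\cD$ by~\parref{par:xi}. If $G'$ was chosen small enough, the required inequalities hold for $x=x_\nu$ and large $\nu$.
\end{proof}

\section{Cutting by the limit equations}\label{sec:cut}

\begin{para}
We continue to assume (A). Let $y_0,b:U\to Y$ be morphisms and let $\cC$ be a coset of $H$. A \emph{$\cC$-equation} for $(y_0,b)$ at $v$ is an equation
\[
b=\pi(g\,\sigma(y_0)),
\]
where $g\in\cC$ and $\sigma$ is a local inverse of $\pi$ at $y_0(v)$. Since $\cC\Gamma=\cC$, such an equation can be written using any local inverse $\sigma$ we like. The limits found in~\parref{prop:dense} are of this form. We now show that imposing one of them uses up one spare coordinate and preserves freeness.
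\end{para}

\begin{prop}\label{prop:cut}
Let $(U,N)$ be free, with basis $(b_1,\dots,b_s;(w_i))$, where $b_s$ takes values in $Y$. Let $y_0:U\to Y$ be any morphism and let $\cC$ be a coset of $H$. Then there are $T\subset N$ and a smooth irreducible subvariety $U'\subset U$ such that:
\begin{enumerate}
\item[(i)] at each of its points, $U'$ is cut out by a $\cC$-equation for $(y_0,b_s)$ together with the equations $y_i=\pi(z_i)$, $i\in T$;
\item[(ii)] $(U',N\setminus T)$ is free, with basis $(b_1,\dots,b_{s-1};(w_i)_{i\in N\setminus T})$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $f=(y_0,b_s):U\to Y^2$. This map is nonconstant, so there are two cases.

\textbf{Case 1: $f$ is dominant.} Shrink $U$ so that $f$ is smooth, and let $\omega=(b_1,\dots,b_{s-1},(w_i))$. A component $X_0$ of a nonempty fibre of $\omega$ is a smooth curve on which $b_s$ is \'etale. By~\parref{lem:hecke} and~\parref{par:hecke}, there are Hecke curves $Y_g$ with $g\in\cC$, of arbitrarily large degree, having a branch that crosses $f|_{X_0}$ transversally.

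The variety $U\times_{Y^2}Y'_g$ is smooth over $Y'_g$, and $\omega$ is \'etale on it at the crossing point. Take the component through that point. Remove from it the points lying over singular points of $Y_g$ and the points where $\omega$ is not \'etale. What remains is a smooth irreducible $U'\subset U$ of codimension one, which dominates $Y_g$ and satisfies (i) with $T=\emptyset$.

The images under $f$ of divisors of bounded degree have bounded degree. So by~\parref{rem:bounded}, the system $(U',N)$ is free once $Y_g$ has large enough degree.

\textbf{Case 2: the closure of $f(U)$ is a curve.} Let $C$ be the normalization of this curve and $\beta:U\to C$ the induced map. By~\parref{lem:hecke} there are $a_0\in C$, local lifts $\sigma_0,\sigma_1$ to $\Omega$ of the two projections $C\to Y$, and $g_0\in\cC$, such that $\sigma_1-g_0\sigma_0$ has a simple zero at $a_0$. For $g$ in a small compact open neighbourhood $\Sigma\subset\cC$ of $g_0$, the implicit function theorem gives a simple zero $u(g)$ of $\sigma_1-g\sigma_0$, depending analytically on $g$.

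Fix $g\in\Sigma$ and differentiate $u(A_{t,1+t'}\,g)$ at $t=t'=0$. In a local coordinate on $C$ we find
\[
\frac{\partial u}{\partial t}=c\neq0,\qquad \frac{\partial u}{\partial t'}=c\,\sigma_1(u(g)),
\]
where $c^{-1}$ is the derivative of $\sigma_1-g\sigma_0$ at $u(g)$. In particular $u$ has nowhere dense fibres. We apply~\parref{prop:special}, with $b_s$ in the role of $b_0$.

We claim that $R=\emptyset$. Otherwise a nonconstant analytic map $\varphi$ sends $u(\Sigma')$ into $\bP^1(F)$. Choose $g\in\Sigma'$ such that $\varphi$ is finite with nonzero derivative at $u(g)$. Both partial derivatives of $\varphi\circ u$ then lie in $F$, and so does their ratio $\sigma_1(u(g))$. But this point belongs to $\Omega$, which proves the claim.

The set $u(\Sigma')$ is uncountable by Baire's theorem. We may therefore take $U'=U_a$ for some $a=u(g)$ with $g\in\Sigma'$. Since the zero of $\sigma_1-g\sigma_0$ is simple, the equation $\beta=a$ can be replaced by the $\cC$-equation defined by $g$.
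\end{proof}

\section{Application: existential closedness}\label{sec:proof}

\begin{para}
We now combine the preceding sections. The form of continuity of roots that we need is Hensel's lemma. Suppose that $d$ analytic functions on a $d$-dimensional polydisc have a common zero $v$, at which their differentials are independent. Then every uniformly small perturbation of these functions has a common zero near $v$, again with independent differentials. This zero tends to $v$ as the perturbation tends to $0$.
\end{para}

\begin{thm}\label{thm:systems}
Assume \textup{(A)} or \textup{(B)}. Every free system that has a basis without spare coordinates has a simple solution.
\end{thm}

\begin{proof}
We argue by induction on $|N|$. If $N=\emptyset$ then $U$ is a point. Otherwise, by~\parref{lem:basis} we may assume that $1\in N$ and $w_1=z_1$.

\textbf{Step 1: moving $z_1$ to the limit set.} Regard $z_1$ as the spare coordinate of the system $(U,N\setminus\{1\})$. Apply~\parref{prop:special} with $\beta=z_1$, taking for $u$ the inclusion in $\bP^1(K)$ of a nonempty compact open subset of $\Lambda\cap F$. We obtain $T$, $R$, $\Sigma'$, $D$ and maps $\varphi_k$, $k\in R$. Shrink $D$ about a point of $\Sigma'$ so that $D\cap\Lambda\subset\Sigma'$. The $\varphi_k$ send $D\cap\Lambda$ into $\Lambda$, and together with the identity they are unrelated.

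Under (B) we have $R=\emptyset$ by~\parref{prop:rigid}, and we choose any $x\in D\cap\Lambda$ for which $U_x$ exists. Under (A) we choose such an $x$ that also satisfies~\parref{prop:dense}, with cosets $\cC_k$, $k\in R$.

\textbf{Step 2: solving the limit system.} The free system on $U_x$ has spare coordinates $y_k$, $k\in R$. Remove them one at a time by~\parref{prop:cut}, using $y_0=y_1$ and the coset $\cC_k$. The result is a free system with fewer than $|N|$ indices and with a basis that has no spare coordinates. By induction it has a simple solution $v$.

Let $\sigma$ be a local inverse of $\pi$ at $y_1(v)$. Collecting the equations used in the successive cuts, we find $g_k\in\cC_k$ such that $\{v\}$ is cut out in $U$ by
\[
z_1=x,\qquad y_k=\pi(g_k\sigma(y_1))\ \ (k\in R),\qquad y_i=\pi(z_i)\ \ (i\notin R\cup\{1\}).
\]

\textbf{Step 3: perturbing.} Choose a small polydisc about $v$ that $\sigma\circ y_1$ maps into a disc $\cD\subset\Omega$. By~\parref{prop:dense} under (A), or by~\parref{rem:contract} under (B), there are $\gamma,\gamma_k\in\Gamma$ for which the equations
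\[
z_1=\gamma\sigma(y_1),\qquad y_k=\pi\big(\gamma_k\varphi_k(\gamma\sigma(y_1))\big)\ \ (k\in R),\qquad y_i=\pi(z_i)\ \ (i\notin R\cup\{1\})
\]
are an arbitrarily small perturbation of those in Step~2. Hence they cut out a point $v'$, which we may take as close to $v$ as we wish.

The first equation gives $z_1(v')\in\Omega$ and $y_1(v')=\pi(z_1(v'))$. The equations indexed by $T$ hold at $v'$, so $z_k(v')=\varphi_k(z_1(v'))$ for $k\in R$, by part (iii) of~\parref{prop:special}. The point $\gamma_kz_k(v')$ is close to $g_k\cD$, so it lies in $\Omega$. Thus $z_k(v')\in\Omega$ and $y_k(v')=\pi(z_k(v'))$.

It remains to check that this solution is simple. Consider a tangent vector at $v'$ that is killed by the differentials of all the equations $y_i=\pi(z_i)$. On this vector $dz_1=d(\gamma\sigma(y_1))$. Also $dz_k=\varphi_k'\,dz_1$ for $k\in R$, again by part (iii) of~\parref{prop:special}. So the vector is killed by the differentials of the perturbed equations, and it is zero.
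\end{proof}

\begin{proof}[Proof of~\parref{thm:main}]
By~\parref{lem:basis} and~\parref{thm:systems}, every dense open subset of $V$ contains a point of the graph of $\pi$. If $\dim V=n$, then the subvariety $U$ of~\parref{lem:basis} is open in $V$, and a simple solution is a point of transversal intersection.
\end{proof}

For products the theorem takes the following form.

\begin{cor}
Assume \textup{(A)} or \textup{(B)}. Let $W\subset(\bP^1)^n$ and $Z\subset Y^n$ be irreducible subvarieties. Suppose that the coordinates on $W$ are unrelated, and that
\[
\dim\pr_I(W)+\dim\pr_I(Z)\ge|I|\qquad\text{for all }I\subset\{1,\dots,n\}.
\]
Then $\pi(W\cap\Omega^n)\cap Z$ is Zariski dense in $Z$.
\end{cor}

\begin{proof}
Apply~\parref{thm:main} to $V=W\times Z$.
\end{proof}

\begin{rem}\label{rem:charp}
Characteristic zero is needed. Let $F=\mathbf F_p((1/t))$, let $\Gamma=\PGL_2(\mathbf F_p[t])$, and let $j$ be Drinfeld's modular function, whose fibres on $\Omega$ are the $\Gamma$-orbits. The surface
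\[
y_1=j(t^{1/p}),\qquad z_2=z_1^p
\]
is broad and free in the sense of~\parref{par:setup}. The equation $y_1=j(z_1)$ forces $z_1\in\Gamma\cdot t^{1/p}\subset F^{1/p}$. Then $z_2\in F$, where $j$ is not defined. So this surface does not meet the graph of $j$.
\end{rem}

\begin{thebibliography}{BCFN}

\bibitem[AK]{AK} V.~Aslanyan and J.~Kirby, \emph{Blurrings of the $j$-function}, Q. J. Math. \textbf{73} (2022).

\bibitem[BCFN]{BCFN} D.~Bl\'azquez-Sanz, G.~Casale, J.~Freitag and J.~Nagloo, \emph{A differential approach to Ax--Schanuel, I}, arXiv:2102.03384.

\bibitem[BC]{BC} J.-F.~Boutot and H.~Carayol, \emph{Uniformisation $p$-adique des courbes de Shimura: les th\'eor\`emes de \v Cerednik et de Drinfeld}, Ast\'erisque \textbf{196--197} (1991).

\bibitem[CL]{CL} A.~Chambert-Loir and F.~Loeser, \emph{A nonarchimedean Ax--Lindemann theorem}, Algebra Number Theory \textbf{11} (2017).

\bibitem[Coo]{Coo} M.~Coornaert, \emph{Mesures de Patterson--Sullivan sur le bord d'un espace hyperbolique au sens de Gromov}, Pacific J. Math. \textbf{159} (1993).

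\bibitem[DM]{DM} S.~G.~Dani and G.~A.~Margulis, \emph{Limit distributions of orbits of unipotent flows and values of quadratic forms}, Adv. Soviet Math. \textbf{16} (1993).

\bibitem[EH]{EH} S.~Eterovi\'c and S.~Herrero, \emph{Solutions of equations involving the modular $j$ function}, Trans. Amer. Math. Soc. \textbf{374} (2021).

\bibitem[ES]{ES} S.~Eterovi\'c and T.~Scanlon, \emph{Likely intersections}, arXiv preprint, 2022.

\bibitem[EV]{EV} S.~Eterovi\'c and F.~Vermeulen, \emph{Hensel minimality, $p$-adic exponentiation and Tate uniformization}, arXiv:2602.16433.

\bibitem[EZ]{EZ} S.~Eterovi\'c and R.~Zhao, \emph{Algebraic varieties and automorphic functions}, arXiv preprint, 2021.

\bibitem[Gal]{Gal} F.~Gallinaro, \emph{Solving systems of equations of raising-to-powers type}, arXiv preprint, 2021.

\bibitem[GvdP]{GvdP} L.~Gerritzen and M.~van der Put, \emph{Schottky groups and Mumford curves}, Lecture Notes in Math. \textbf{817}, Springer, 1980.

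\bibitem[KT]{KT} D.~Kleinbock and G.~Tomanov, \emph{Flows on $S$-arithmetic homogeneous spaces and applications to metric Diophantine approximation}, Comment. Math. Helv. \textbf{82} (2007).

\bibitem[Rad]{Rad} R.~Rado, \emph{A theorem on independence relations}, Quart. J. Math. Oxford \textbf{13} (1942).

\bibitem[Rat]{Rat} M.~Ratner, \emph{Raghunathan's conjectures for Cartesian products of real and $p$-adic Lie groups}, Duke Math. J. \textbf{77} (1995).

\bibitem[Sha]{Sha} N.~Shah, \emph{Limiting distributions of curves under geodesic flow on hyperbolic manifolds}, Duke Math. J. \textbf{148} (2009).

\bibitem[Zil]{Zil} B.~Zilber, \emph{Pseudo-exponentiation on algebraically closed fields of characteristic zero}, Ann. Pure Appl. Logic \textbf{132} (2005).

\end{thebibliography}

\end{document}
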